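\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\counterwithin{equation}{subsection}
\counterwithout{subsection}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{intro-conjecture}{Conjecture}
\newtheorem{intro-theorem}[intro-conjecture]{Theorem}
\expandafter\def\csname theintro-conjecture\endcsname{\Alph{intro-conjecture}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
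\newcommand{\pH}{{}^{\mathfrak p}\mathcal{H}}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\ta}{\widetilde{\alpha}}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Negative $K$-Theory and Newton Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burke, Popa and Shen conjectured that an $n$-dimensional complex variety with $m$-rational singularities has torsion $K_{-i}$ for $i\ge n-2m-1$. We prove this, for all $m$ and $n$, for local complete intersections that are non-degenerate with respect to their Newton polyhedra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The negative $K$-groups of a complex variety $X$ of dimension $n$ vanish when $X$ is smooth. In general they vanish below degree $-n$, by the solution of Weibel's conjecture \cite{CHSW}, \cite{KST}. Burke, Popa and Shen have proposed that Hodge theory decides how much of the remaining range is occupied. In their picture, each level in the hierarchy of higher rational singularities removes two more groups.

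\begin{intro-conjecture}[\cite{BPS}]\label{conj}
Suppose that $X$ has $m$-rational singularities, where $2\le 2m+2\le n$.

\noindent (i) The group $K_{-i}(X)$ is torsion for every $i\ge n-2m-1$.

\noindent (ii) If $2m+2<n$, then $K_{-n+2m+2}(X)_\Q\simeq \gr^W_{2m+2}H^n(X,\Q)$.
\end{intro-conjecture}

Part (i) is proved in \cite{BPS} for $i=n,n-1$ when $X$ is projective, and for $i=n-2$ when the singularities are isolated and of klt type. That paper also treats quotient singularities, toric varieties, cones and some secant varieties. Its methods, based on the minimal model program and on zero-cycles, are developed further by Burke \cite{Bu1}, \cite{Bu2}. To go above $K_{-n+2}$ one has to deal with Chow groups of strata of large dimension, and in that range the conjecture is derived in \cite{BPS} from a form of the Bloch--Beilinson conjectures.

We prove (i) unconditionally, in its whole range, for complete intersection singularities that are non-degenerate in the sense of Kouchnirenko and Khovanskii (Definition \ref{def:nd}). This is the generic case: for any choice of the monomials occurring in the equations, general coefficients give a non-degenerate singularity.

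\begin{intro-theorem}\label{thm:K}
Let $X$ be an $n$-dimensional local complete intersection with non-degenerate $m$-rational singularities, where $2\le 2m+2\le n$. Then
$$K_{-i}(X)_\Q=KH_{-i}(X)_\Q=0\quad\text{for all}\quad i\ge n-2m-1.$$
\end{intro-theorem}

The singularities need not be isolated, and $X$ need not be projective. The range is optimal for all $m$ and $n$ with $2m+4\le n$, by Example \ref{ex:sharp}. The $m$-rationality hypothesis is easy to test. For instance, a convenient non-degenerate hypersurface singularity with Newton polyhedron $\Gamma_+$ is $m$-rational exactly when $(1,\dots,1)$ is interior to $(m+1)\Gamma_+$; see \cite{Sa}, and \cite{Lee} for complete intersections.

\smallskip
\noindent{\bf Motivic weights.}
The Hodge-theoretic fact behind Conjecture \ref{conj} is that the mixed Hodge module $\Q^H_X[n]$ has weights $\ge 2m+2$. Theorem \ref{thm:K} follows from the same bound for Chow weights.

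\begin{intro-theorem}\label{thm:weights}
For $X$ as in Theorem \ref{thm:K}, the motivic sheaf $\Q_X[n]$ has weights $\ge 2m+2$.
\end{intro-theorem}

Even when a resolution is known explicitly, this does not follow formally from the Hodge-theoretic bound. The strata of a toric resolution are hypersurfaces of arbitrary dimension and degree in toric varieties. Their motives are not known to be finite-dimensional, so they could have nonzero summands with zero cohomology. The task is to show that no such summand occurs in low weight.

\smallskip
\noindent{\bf Isolated singularities.}
A second conjecture of \cite{BPS} asserts that $KH_{-i}(X)_\Q=0$ whenever $W_{j-i}H^j(X,\Q)=0$ for all $j$. Our method gives cases of this, and of Conjecture \ref{conj}(ii), in every dimension.

\begin{intro-theorem}\label{thm:isolated}
Suppose that each singular point of $X$ is an isolated hypersurface singularity given by a convenient non-degenerate equation.

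\noindent (i) Assume that every compact face of dimension $\ge3$ of the Newton polyhedra has a lattice point in its relative interior. If $i\ge2$ and $W_{n-i}H^n(X,\Q)=0$, then $KH_{-i}(X)_\Q=0$.

\noindent (ii) If $m\ge0$, $2m+4\le n$, and all minimal exponents are $>m+\frac32$, then
$$K_{-n+2m+2}(X)_\Q\simeq \gr^W_{2m+2}H^n(X,\Q).$$
\end{intro-theorem}

We do not prove Conjecture \ref{conj} in general. Degenerate singularities, the variant for pre-$m$-rational singularities, and the remaining cases of (ii) are not reached by our argument.

\smallskip
\noindent{\bf Overview.}
Theorem \ref{thm:weights} reduces to hypersurfaces, where the proof has four steps.

\noindent (1) The sheaf $\Q_X$ is obtained by Fourier transform from a motive on the toric variety of the cone over the Newton polyhedron. On the toric side all cancellations between weights can be performed motivically. The surviving pieces are indexed by faces.

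\noindent (2) A face that survives in low weight has small dimension compared to the sum of the weights of its variables (Proposition \ref{prop:faces}).

\noindent (3) Over the space of all coefficients, the piece attached to a face has very few endomorphisms. It can therefore be bounded using any model that dominates the face, even a non-compact one (Proposition \ref{prop:summand}).

\noindent (4) For the faces in (2) there is a model in which the linear and quadratic variables can be integrated out, leaving only curves (Proposition \ref{prop:curves}). Motives of curves are detected by cohomology.

\smallskip
\noindent{\bf Sources of the method.}
Step (3) is a version of Voisin's spreading argument \cite{Vo}, combined with the weight structures of Bondarko and H\'ebert \cite{Bo1}, \cite{Bo2}, \cite{He}. The link between motivic weights and vanishing of motivic homology is studied in \cite{BS}, and minimal weight filtrations in \cite{Wi}. The Fourier kernel is that of Laumon and Wang \cite{La}, \cite{Wa}; see \cite{Kh} for a motivic version. The use of toric intersection complexes in step (1) follows the cohomological theory of Newton polyhedra, as in \cite{DL}, \cite{MT}, \cite{Stap}. The troublesome faces are related to the thin polytopes of \cite{BKN}, and step (4) is close in spirit to the Cayley decompositions of \cite{DHNP}.

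\section{Preliminaries}

All varieties are quasi-projective over $\C$.

\subsection{Motivic sheaves and weights}
Let $\DM(S)$ be the category of constructible motivic sheaves with rational coefficients on a variety $S$, or on one of its points \cite{CD}. These categories have the six operations and a duality $\mathbf D$. Objects and morphisms at a generic point spread out to a neighborhood. There is a realization in mixed Hodge modules, compatible with the operations \cite{Tu}. We write $M\tw a=M(-a)[-2a]$. Over a field, $h(Y)$ and $h_c(Y)$ denote the direct images of $\Q_Y$ without and with compact support.

The Chow weight structure \cite{Bo2}, \cite{He} has the following properties. Its objects of weight $0$, the \emph{Chow motives}, are the summands of finite sums of objects $\pi_*\Q_Y\tw a$, with $Y$ smooth and $\pi$ projective. The shift $[1]$ raises weights by one. There are no nonzero maps from weights $\le0$ to weights $\ge1$, and every $M$ sits in a triangle $M_{\le0}\to M\to M_{\ge1}$. The functors $g^*,g_!$ preserve upper bounds on weights, while $g_*,g^!$ preserve lower bounds.

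A lower bound may be checked on the $!$-restrictions to the strata of a stratification. It may therefore be checked on an \'etale cover: stratify so that the cover is finite over each stratum, and use the trace.

We use two formulas. By \cite{Jin}, compatibly with cycle classes,
\begin{equation}\label{eq:hom}
\Hom(\pi_*\Q_Y,\pi'_*\Q_{Y'}\tw a)\simeq \CH_{\dim Y'+a}(Y\times_SY')_\Q.
\end{equation}
By \cite{Ci} and \cite[Ch.~14]{CD},
\begin{equation}\label{eq:KH}
KH_{-i}(X)_\Q\simeq\bigoplus_j\Hom_{\DM(X)}(\Q_X,\Q_X(j)[2j+i]).
\end{equation}
Since $\Q_X$ always has weights $\le0$, this group vanishes if $\Q_X$ has weights $>-i$.

Over a field, let $\cA$ be the thick subcategory generated by the $h(Y)\tw a$, with $Y$ smooth projective of dimension $\le1$. It contains $h_c(Y)$ for every scheme $Y$ of dimension $\le1$. The weight structure restricts to $\cA$, and its heart consists of the summands of finite sums of the generators \cite[Theorem 4.3.2]{Bo1}. We call these Chow motives \emph{of curve type}. Such a motive is zero if its cohomology is zero \cite{Ki}.

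\begin{lemma}\label{lem:factor}
Let $M,M'\in\DM(S)$ have weights $\le0$ and $\ge0$ respectively, and let $S^\circ\subset S$ be open.

\noindent (i) Every morphism $M\to M'$ over $S^\circ$ extends to $S$.

\noindent (ii) A morphism $M\to M'$ vanishing on $S^\circ$ factors through a Chow motive supported on $S\setminus S^\circ$.

\noindent (iii) Over a field, a morphism $M\to M'$ that factors through an object of $\cA$ factors through a Chow motive of curve type.
\end{lemma}

\begin{proof}
Any morphism $M\to M'$ factors through the truncation $M_{\ge0}$, which is a Chow motive. Let $i$ be the inclusion of $S\setminus S^\circ$. Then (i) and (ii) follow from the exact sequence
$$\Hom(i^*M,i^!M')\to\Hom(M,M')\to\Hom(M|_{S^\circ},M'|_{S^\circ})\to\Hom(i^*M,i^!M'[1])=0.$$
For (iii), a map from $M$ to $L\in\cA$ lifts to $L_{\le0}\in\cA$, and $L_{\le0}\to M'$ factors through $(L_{\le0})_{\ge0}\in\cA$.
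\end{proof}

A \emph{tower} for $M$ with \emph{terms} $C^p$, $p\ge0$, is a sequence of distinguished triangles
$$C^p[-p]\to M_p\to M_{p-1}\xrightarrow{+1}$$
in which the $C^p$ are Chow motives, $M_{-1}=0$, and $C^p=0$ and $M_p=M$ for $p\gg0$. If $C^p=0$ for $p>p_0$, then $M$ has weights $\ge-p_0$. The connecting maps give \emph{differentials} $C^{p-1}\to C^p$.

Write $\pH^s$ for the perverse cohomology of the realization. A tower gives a spectral sequence $E_1^{p,s}=\pH^s(C^p)\Rightarrow\pH^{p+s}(M)$, with $E_1^{p,s}$ pure of weight $s$. So if the differentials induce zero on all $\pH^s$, then
\begin{equation}\label{eq:ss}
\pH^s(C^p)\simeq\gr^W_s\pH^{p+s}(M).
\end{equation}

\subsection{Minimal exponents and higher rational singularities}\label{scn:minexp}
Let $X=(f_1=\dots=f_r=0)$ have codimension $r$ in a smooth variety $U$. It is $m$-rational if and only if its minimal exponent satisfies $\ta(X)>m+r$ \cite{CDM1}. In that case $X$ is $m$-Du Bois and $\dim X_{\rm sing}\le n-2m-2$ \cite{MP2}. Moreover $\ta(X)=\ta(X')$ for the hypersurface
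\begin{equation}\label{eq:cayley}
X'=(y_1f_1+\dots+y_rf_r=0)\subset U\times\PP^{r-1},
\end{equation}
by \cite[Theorem 1.1]{CDMO}.

If $X$ is a reduced hypersurface, then $\Q_X^H[n]$ is a mixed Hodge module. We write $\cN_X$ for $W_{n-1}\Q^H_X[n]$, which is the kernel of $\Q_X^H[n]\to\IC_X$. The next fact is noted in \cite{BPS}.

\begin{lemma}\label{lem:hodge}
If the hypersurface $X$ is $m$-rational, then $\cN_X$ has weights $\ge2m+2$.
\end{lemma}

\begin{proof}
By \cite{PP}, we have $\gr^F_{-p}{\rm DR}(\cN_X)=0$ for $p\le m$. Dually, $F_m=0$ on the right $\mathcal D$-module underlying $\mathbf D\cN_X$, and this condition passes to subquotients. So the variation of Hodge structure generically defining a simple constituent of $\cN_X$ has $\gr_F^p=0$ for $p\le m$. By Hodge symmetry its weight is at least $2m+2$.
\end{proof}

\begin{lemma}\label{lem:newton}
Let $x_1,\dots,x_N$ be part of a system of coordinates centered at $o\in U$. Let $f\neq0$ lie in the ideal $(x^u:u\in A)$, and suppose that $(f=0)$ is singular at $o$. If $w\in\R^N_{\ge0}$ satisfies $w\cdot u\ge1$ for all $u\in A$, then $\ta_o(f)\le w_1+\dots+w_N$.
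\end{lemma}

\begin{proof}
For polynomials, and positive weights on all coordinates, this is \cite[Proposition 2.1]{CDM2}. Zero weights are obtained as a limit. Finally, $\ta_o(f)$ is the limit of the minimal exponents of the Taylor polynomials of $f$ \cite[Proposition 6.6]{MP1}.
\end{proof}

\subsection{Non-degenerate singularities}\label{scn:nd}
Let $x=(x_1,\dots,x_N)\colon U\to\A^N$ be a smooth morphism, put $S=x^{-1}(0)$, and let $o\in S$. Consider functions
$$f_j=\sum_{u\in A_j}c_{j,u}x^u,\qquad j=1,\dots,r,$$
vanishing at $o$, where $A_j\subset\ZZ^N_{\ge0}$ is finite and $c_{j,u}\in\mathcal O(U)$. For $w\in\R^N_{>0}$, let $f_{j,w}$ be the function $\sum c_{j,u}|_S\,x^u$ on $S\times\Gm^N$, the sum being over those $u\in A_j$ that minimize $w\cdot u$.

\begin{definition}\label{def:nd}
The system $(f_j)$ is \emph{non-degenerate at $o$} if, for every $w\in\R^N_{>0}$ and every subset $J\subset\{1,\dots,r\}$, the differentials $df_{j,w}$, $j\in J$, are linearly independent at each common zero of these functions in $\{o\}\times\Gm^N$. A variety has \emph{non-degenerate singularities} if each of its singular points has an \'etale neighborhood in common with the point $o$ on the zero locus of such a system.
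\end{definition}

When $S$ is a point, this is the condition of \cite{Ko}, \cite{Kho}. It says that on a toric modification, the strict transforms and their intersections are transverse to the strata over $o$. It therefore persists at nearby points, where one keeps only the $x_i$ that vanish. This is the reason for allowing $\dim S>0$. A single equation is \emph{convenient} if $S$ is a point and a pure power of each $x_i$ occurs in it.

\begin{lemma}\label{lem:cayley}
If $(f_j)$ is non-degenerate at $o$, then the hypersurface $X'$ in \eqref{eq:cayley} is non-degenerate at every point of $\{o\}\times\PP^{r-1}$.
\end{lemma}

\begin{proof}
Add to the $x_i$ those $y_j$ that vanish at the given point. Each initial form is then $\sum_{j\in J}y_jf_{j,w}$ for some $w$ and $J\ne\emptyset$, considered where all $y_j\neq0$. At a singular zero we would have $f_{j,w}=0$ for $j\in J$ and $\sum_{j\in J}y_j\,df_{j,w}=0$, which is excluded.
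\end{proof}

\section{General results on toric motives}

Throughout this chapter $A\subset\ZZ^N_{\ge0}$ is a nonempty finite set, and $V=\C^A$ is the space of coefficients.

\subsection{The tower of the Newton cone}
Let $\Gamma\subset\R^N\times\R$ be the cone generated by the vectors $(e_i,0)$ and $(u,1)$, $u\in A$. We attach to $(u,h)$ the monomial $x^uy^h$, and put $R=\operatorname{Spec}\C[\Gamma\cap\ZZ^{N+1}]$. There are maps
$$\A^N\times\A^1\xrightarrow{\ q\ }R\xrightarrow{\ \nu\ }\A^N\times V^\vee.$$
Here $q$ is the birational toric map given by $\Gamma\subset\R_{\ge0}^{N+1}$, and $\nu$ is the finite map given by the $x_i$ and the $x^uy$.

A face $\tau$ of $\Gamma$ of dimension $d_\tau$ gives an orbit $O_\tau$ of the same dimension, with closure $R_\tau$ and inclusion $j_\tau\colon O_\tau\to R$. Let $I(\tau)\subset\{1,\dots,N\}$ be the set of coordinates that do not vanish identically on $\tau$. We call $\tau$ \emph{horizontal} if it lies in $h=0$.

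If $\tau$ is not horizontal, choose a toric resolution $Y_\tau$ of $\operatorname{Proj}\C[\tau\cap\ZZ^{N+1}]$, graded by $h$, that is projective over $\A^N$. The tautological line subbundle $E_\tau\subset Y_\tau\times V^\vee$ gives a toric resolution $\rho_\tau\colon E_\tau\to R_\tau$. If $\tau$ is horizontal, then $R_\tau$ is a coordinate subspace of $\A^N$. We then take $Y_\tau=R_\tau$, and let $E_\tau$ be the zero subbundle.

\begin{lemma}\label{lem:toric}
There are Chow motives $\cI_\tau$ on $R$, with realization $\IC_{R_\tau}[-d_\tau]$, such that $\rho_{\tau*}\Q$ is the sum of $\cI_\tau$ and of objects $\cI_\sigma\tw a$ with $\sigma\subsetneq\tau$ and $a\ge1$. The Betti realization is injective on morphisms between the $\cI_\tau\tw a$, and on $\End(\nu_*\cI_\tau)$.
\end{lemma}

\begin{proof}
Such a decomposition exists for mixed Hodge modules, by the toric decomposition theorem and the Hodge--Tate property of the fibers \cite{dCMM}. A fiber product $F$ of $E_\sigma$ and $E_\tau$, over $R$ or over $\A^N\times V^\vee$, is a finite disjoint union of locally closed tori. By \cite[Theorem 3]{To}, the cycle map $\CH_k(F)_\Q\to W_{-2k}H^{\rm BM}_{2k}(F,\Q)$ is an isomorphism. By \eqref{eq:hom}, the Betti realization is thus injective on the morphisms in question, and its image contains all Betti morphisms that come from mixed Hodge modules. So the projectors and isomorphisms giving the decomposition lift uniquely.
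\end{proof}

Let $\cT\subset\DM(R)$ be the thick subcategory generated by the $\cI_\tau\tw a$. The weight structure restricts to $\cT$. Since $\End(\cI_\tau)=\Q$, its heart consists of the finite sums of generators. A birational toric map restricts on each orbit to a projection with a torus as fiber. Induction on $\tau$ then shows that $\cT$ contains all $j_{\tau!}\Q$, and hence $q_!\Q$.

We fix a tower for $q_!\Q$ in $\cT$, with terms $T^p$, as follows. Starting from large $p$, choose each weight truncation $T^p[-p]\to M_p$ so that it kills no nonzero direct summand of $T^p$. This is possible because such a summand can be discarded. Then \emph{no component $\cI_\tau\tw a\to\cI_\sigma\tw b$ of a differential is an isomorphism}, since otherwise the image of $\cI_\tau\tw a$ would be such a summand.

If $d_\tau+2a=d_\sigma+2b$, the component realizes to a non-invertible map of shifted simple perverse sheaves. By Lemma \ref{lem:toric}, we conclude:
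\begin{equation}\label{eq:minimal}
\text{a component $\cI_\tau\tw a\to\cI_\sigma\tw b$ of a differential is zero if } d_\tau+2a=d_\sigma+2b.
\end{equation}
In particular \eqref{eq:ss} applies to this tower.

\begin{proposition}\label{prop:faces}
Suppose that $\cI_\tau\tw a$ is a summand of $T^p$, where $p\ge1$ and $\tau$ is not horizontal. Then $d_\tau+2a+p=N+1$, and there is $w\in\R^N_{\ge0}$ such that
$$w\cdot u\ge1\ \text{ for } u\in A,\qquad w\cdot u=h\ \text{ for }(u,h)\in\tau,\qquad \sum_{i\notin I(\tau)}w_i\le a.$$
\end{proposition}

\begin{proof}
We work with Hodge modules on the union $R^\circ$ of the non-horizontal orbits. This is the open set where some $x^uy$ is nonzero. The function $y^{-1}$ is regular on $R^\circ$, and over $R^\circ$ the map $q$ is the inclusion $j$ of $(y^{-1}\ne0)$. Call a non-horizontal face $\sigma$ \emph{lower} if $y^{-1}$ vanishes on $O_\sigma$. Such a face has a supporting functional of the form $w\cdot u-h$, where $w\ge0$ and $w\cdot u\ge1$ on $A$.

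As $j$ is affine, $j_!\Q[N+1]$ and $j_*\Q[N+1]$ are mixed Hodge modules. By \eqref{eq:ss}, we have $d_\tau+2a+p=N+1$, and $\IC_{R_\tau}(-a)$ is a constituent of the first. By duality, $\IC_{R_\tau}(-b)$ is a constituent of the second, where $b=N+1-d_\tau-a$. Its weight is $N+1+p$, so it is not a constituent of the first. Writing $t$ for the twist $(-1)$ in the Grothendieck group, $t^b[\cI_\tau]$ thus has a nonzero coefficient in $[j_*\Q]-[j_!\Q]$.

We now compute this class. The invariant affine neighborhood of $O_\sigma$ is a product $O_\sigma\times R'$, where $R'$ is contracted to a point by a one-parameter subgroup. Its intersection with $(y^{-1}\ne0)$ is $\Gm^{|I(\sigma)|+1}\times\A^{N-|I(\sigma)|}$. The K\"unneth formula gives the stalks of $j_*\Q$, and we find
$$[j_*\Q]-[j_!\Q]=\sum_{\sigma\text{ lower}}(1-t)^{|I(\sigma)|+1-d_\sigma}\,[j_{\sigma!}\Q].$$
The stalks of toric intersection complexes are given by $g$-polynomials \cite{DL}, and Stanley's inversion formula \cite[Corollary 8.3]{Stan} reads
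$$[j_{\sigma!}\Q]=\sum_{\tau\subset\sigma}(-1)^{d_\sigma-d_\tau}g_{\sigma/\tau}(t)\,[\cI_\tau].$$
Here $\sigma/\tau$ is the image of $\sigma$ modulo the span of $\tau$, and $g_{\sigma/\tau}=\sum_k\dim IH^{2k}\,t^k$ for the affine toric variety whose \emph{fan} consists of the faces of $\sigma/\tau$. So there is a lower face $\sigma\supset\tau$ with
$$b\le|I(\sigma)|+1-d_\sigma+\deg g_{\sigma/\tau}.$$

Triangulate $\sigma/\tau$ without new rays, and let $\ell$ be the least dimension of a cone of the triangulation that meets the relative interior. The central fiber of the corresponding simplicial modification has dimension $d_\sigma-d_\tau-\ell$. This bounds $\deg g_{\sigma/\tau}$, by the decomposition theorem. Hence
$$a\ge N-|I(\sigma)|+\ell.$$

Take $w$ from a supporting functional of $\sigma$. The $\ell$ rays of our interior cone are images of generators $(u,h)\in\sigma$ of $\Gamma$, and each of these has $w\cdot u=h\le1$. Every coordinate in $I(\sigma)\setminus I(\tau)$ is positive on the interior of $\sigma/\tau$, so it is $\ge1$ on one of these generators. Thus $\sum_{i\in I(\sigma)\setminus I(\tau)}w_i\le\ell$. Finally, replace $w_i$ by $1$ for $i\notin I(\sigma)$. This preserves the first two conditions in the statement, because $A\subset\ZZ^N_{\ge0}$, and gives the third.
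\end{proof}

\subsection{The Fourier transform}
Let $\cK\in\DM(\A^1)$ be the $*$-direct image of $\Q$ from $\A^1\setminus\{1\}$. It sits in a triangle
\begin{equation}\label{eq:kernel}
\Q_{\A^1}\to\cK\to\Q_{\{1\}}(-1)[-1]\xrightarrow{+1}
\end{equation}
and has zero cohomology with compact support. Let $\pi\colon E\to Y$ be a vector bundle of rank $k$. Let $\lambda$ be a fiberwise linear function on $E$, vanishing identically exactly over $i\colon Y_0\hookrightarrow Y$, and let $g$ be a function on $Y$. Base change gives
\begin{equation}\label{eq:linear}
\pi_!(\lambda+g)^*\cK\simeq i_*(g|_{Y_0})^*\cK\tw k.
\end{equation}

For any $Y$, define $\Phi\colon\DM(Y\times V^\vee)\to\DM(Y\times V)$ by $\Phi(M)={\rm pr}_{2!}({\rm pr}_1^*M\otimes{\rm ev}^*\cK)$, where ${\rm ev}$ is the pairing. It commutes with pullback and proper pushforward in $Y$. By \eqref{eq:linear}, a subbundle $E\subset Y\times V^\vee$ of rank $k$ has
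\begin{equation}\label{eq:perp}
\Phi(\Q_E)\simeq\Q_{E^\perp}\tw k.
\end{equation}
Applied to the $E_\tau$, this shows that
$$G_\tau:=\Phi(\nu_*\cI_\tau)$$
is a Chow motive on $B=\A^N\times V$. Hence $\Phi\nu_*$ preserves bounds on weights on $\cT$.

\begin{lemma}\label{lem:faithful}
For every $M\in\DM(\A^N\times V^\vee)$, the map $\Hom(M,\nu_*\cI_\tau)\to\Hom(\Phi M,G_\tau)$ is bijective.
\end{lemma}

\begin{proof}
The right adjoint of $\Phi$ is $\Psi=\mathbf D\Phi'\mathbf D$, where $\Phi'$ is the transform in the other direction. Two applications of \eqref{eq:perp} over $Y_\tau$ give $\Psi\Phi(\Q_{E_\tau})\simeq\Q_{E_\tau}$. The unit of adjunction on $\Q_{E_\tau}$ is nonzero, since $\Phi(\Q_{E_\tau})\ne0$. As $\End(\Q_{E_\tau})=\Q$, it is an isomorphism. So $\Phi$ is bijective on morphisms with target $\Q_{E_\tau}$.

By adjunction for the proper map $Y_\tau\to\A^N$, the same holds for the target $\nu_*\rho_{\tau*}\Q$, and therefore for its summand $\nu_*\cI_\tau$.
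\end{proof}

Let $\iota\colon j_{\tau!}\Q\to\cI_\tau$ be the canonical map. The \emph{support} of a motivic sheaf is the complement of the largest open set on which it vanishes. The stalks at its generic points are nonzero.

\begin{proposition}\label{prop:summand}
Let $\xi$ be a generic point of the support of $G_\tau$. Suppose that $\iota$ factors through $M\in\DM(R)$. Then $\Phi(\nu_*M)_\xi\ne0$. If $\Phi(\nu_*M)_\xi$ lies in $\cA$, then $G_{\tau,\xi}$ is a Chow motive of curve type.
\end{proposition}

\begin{proof}
Let $Z$ be the support, and let $\kappa\colon F\to G$ be the $*$-restriction of $\Phi\nu_*(\iota)$ to $Z$. Then $G$ is a Chow motive on $Z$. Both $F$ and the cone of $\kappa$ have weights $\le0$, because this holds for $j_{\tau!}\Q$ and for the cone of $\iota$.

Suppose that $\Phi(\nu_*M)_\xi\in\cA$. By Lemma \ref{lem:factor}(iii), $\kappa_\xi$ factors through a finite sum $L_\xi$ of generators of $\cA$. If $\Phi(\nu_*M)_\xi=0$, take $L_\xi=0$. For both assertions it suffices to show that $G_\xi$ is a summand of $L_\xi$.

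By resolution of singularities, $L_\xi$ extends to a Chow motive $L$ on $Z$. By Lemma \ref{lem:factor}(i), the two maps extend to
$$F\xrightarrow{\ \alpha\ }L\xrightarrow{\ \beta\ }G.$$
The difference $\kappa-\beta\alpha$ vanishes near $\xi$. By Lemma \ref{lem:factor}(ii), after adding to $L$ a Chow motive that vanishes at $\xi$, we may assume $\kappa=\beta\alpha$. The fiber of $\kappa$ has weights $\le-1$, so $\alpha=\alpha'\kappa$ for some $\alpha'\colon G\to L$. Thus $\beta\alpha'\kappa=\kappa$.

By Lemma \ref{lem:faithful}, $\beta\alpha'=\Phi(\epsilon)$ for some $\epsilon\in\End(\nu_*\cI_\tau)$, and $\epsilon\circ\nu_*\iota=\nu_*\iota$. Since $\nu$ is finite, $\nu_*\iota$ is an isomorphism on a dense open subset of $\nu(R_\tau)$, and the realization of $\nu_*\cI_\tau$ is a shifted intermediate extension from that subset. So $\epsilon$ realizes to the identity, and $\epsilon={\rm id}$ by Lemma \ref{lem:toric}. Hence $G$ is a summand of $L$.
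\end{proof}

\subsection{Faces that give motives of curves}

\begin{lemma}\label{lem:quadric}
Let $\Sigma$ be a scheme of finite type over a field containing $\C$, and let $\mathcal Q\subset\Sigma\times\A^k$ be the zero locus of a polynomial of degree $\le2$ with coefficients in $\mathcal O(\Sigma)$. Then $h_c(\mathcal Q)\in\cA$ in each of the following cases.

\noindent (i) $\dim\Sigma\le1$.

\noindent (ii) $\dim\Sigma\le2$, and $\Gm$ acts compatibly on $\mathcal Q$ and $\Sigma$, with finite stabilizers on $\Sigma$.
\end{lemma}

\begin{proof}
We may assume that $\Sigma$ is reduced. In (i), $\mathcal Q$ becomes constant over a finite \'etale cover of a dense open subset of $\Sigma$. Its fiber is then a possibly degenerate affine quadric defined over $\C$, whose motive is mixed Tate. We conclude using the trace, localization, and the same argument over the remaining points.

In (ii), choose a curve $D\subset\Sigma$ such that $\Gm\times D\to\Sigma$ dominates all two-dimensional components. The pullback of $\mathcal Q$ is $\Gm\times\mathcal Q|_D$, whose $h_c$ lies in $\cA$ by (i). The map is finite \'etale after removing closed subsets of dimension $\le1$ on both sides, and these are covered by (i) as well.
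\end{proof}

For an integer $e\ge0$, call a non-horizontal face $\tau$ \emph{$e$-small} if there is $w\in\R_{\ge0}^{I(\tau)}$ with
$$w\cdot u=h\ \text{ on }\tau\qquad\text{and}\qquad d_\tau+e<1+2\sum_{i\in I(\tau)}w_i.$$

\begin{proposition}\label{prop:curves}
If $\tau$ is $e$-small, then the support of $G_\tau$ has dimension $\le\dim V-e$. At the generic point of each component of this dimension, $G_\tau$ is of curve type.
\end{proposition}

\begin{proof}
Let $\xi$ be the generic point of a component of the support of dimension $\dim V-\delta$, where $\delta\le e$. We must show that $\delta=e$ and that $G_{\tau,\xi}$ is of curve type.

\emph{Step 1: choice of variables.}
The $w\in\R_{\ge0}^{I(\tau)}$ with $w\cdot u=h$ on $\tau$ form a rational polytope. Take for $w$ a vertex maximizing $\sum w_i$. The coordinates $u_i$ with $w_i\ne0$ are then linearly independent on the span of $\tau$. Extend them to a basis $(u_j)_{j\in J}$ of the linear forms on that span, with $J\subset I(\tau)$ and $|J|=d_\tau$.

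If $(e_i,0)\in\tau$, then $i\in J$ and $w_i=0$. So if $w_j>0$, then $x_j$ occurs in the polynomial
$$\varphi=\sum_{u\in A,\ (u,1)\in\tau}a_u\prod_{j\in J}x_j^{u_j},$$
where the $a_u$ are the coordinates on $V$. This polynomial is $w$-homogeneous of degree $1$. In particular $0\le w_j\le1$.

\emph{Step 2: a model for each threshold.}
For $0<\theta<\frac12$, put
$$J_-=\{j\in J:w_j<\theta\},\qquad J_+=\{j\in J:w_j>1-\theta\},\qquad J_0=J\setminus(J_-\cup J_+).$$
Setting $x_i=1$ for $i\notin J$ in the monomials of $\tau$ defines a map
$$\mu\colon\Gm^{J_-}\times\A^{J_0}\times\A^{J_+}\times\Gm\to R_\tau,$$
where the last factor has coordinate $y$. Over $O_\tau$ it is a surjective homomorphism of tori with one-dimensional kernel. Hence $\Q$ is a direct summand of $\mu_!\Q\tw{-1}$ on $O_\tau$. The inclusion of this summand gives a map $j_{\tau!}\Q\to\mu_!\Q\tw{-1}$. By Lemma \ref{lem:factor}(i), the projection extends to $\mu_!\Q\tw{-1}\to\cI_\tau$. So $\iota$ factors through $M=\mu_!\Q\tw{-1}$, and Proposition \ref{prop:summand} applies.

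The pairing ${\rm ev}$ pulls back to $y\varphi$. By homogeneity,
$$\varphi=\sum_{j\in J_+}x_j\,g_j(x_{J_-})+Q(x_{J_-},x_{J_0}).$$
The $g_j$ are nonzero and involve disjoint sets of coefficients $a_u$. Their common zero locus $\Sigma\subset\Gm^{J_-}\times V$ is therefore a vector bundle over $\Gm^{J_-}$, of codimension $|J_+|$. The map $R_\tau\to\A^N$ involves only variables of weight zero, so $\Sigma$ maps to $B$. Its fiber over $\xi$ satisfies
$$\dim\Sigma_\xi\le\lambda(\theta):=|J_-|-|J_+|+\delta,$$
and is empty if $\lambda(\theta)<0$.

Apply \eqref{eq:linear} to the variables $x_{J_+}$. Up to a twist, $\Phi(\nu_*M)_\xi$ is the compactly supported direct image of $(yQ)^*\cK$ from $\Sigma_\xi\times\A^{J_0}\times\Gm$. Now add the locus $y=0$ and apply \eqref{eq:linear} to $y$. Up to a twist, we get
\begin{equation}\label{eq:model}
\Phi(\nu_*M)_\xi\simeq{\rm fiber}\big(h_c(\mathcal Q)\tw1\to h_c(\Sigma_\xi\times\A^{J_0})\big),
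\end{equation}
where $\mathcal Q=(Q=0)\subset\Sigma_\xi\times\A^{J_0}$. This is nonzero by Proposition \ref{prop:summand}. Thus $\lambda(\theta)\ge0$ for every $\theta$.

\emph{Step 3: choice of threshold.}
Each $j\in J$ contributes $\frac12-w_j$ to the integral of $\lambda$, so
$$0\le\int_0^{1/2}\lambda(\theta)\,d\theta=\frac{d_\tau+\delta}2-\sum_jw_j<\frac{1-e+\delta}2.$$
Hence $\delta=e$, and the integral is $<\frac12$. There is therefore a $\theta\in(\frac13,\frac12)$ with $\lambda(\theta)\le2$. For this $\theta$, the polynomial $Q$ has degree $\le2$ in $x_{J_0}$.

If $w$ vanishes on $J_-$, then $\lambda$ is non-increasing on $(0,\theta]$. So $\theta\lambda(\theta)<\frac12$, which forces $\dim\Sigma_\xi\le1$. Otherwise an integer multiple of $w$ defines compatible actions of $\Gm$ on $\mathcal Q$ and $\Sigma_\xi$, with finite stabilizers on $\Sigma_\xi$. In either case Lemma \ref{lem:quadric}, applied to $Q$ and to the zero polynomial, shows that \eqref{eq:model} lies in $\cA$. Proposition \ref{prop:summand} finishes the proof.
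\end{proof}

\section{Results on $KH$ and $K$-groups}

\subsection{The case of hypersurfaces}\label{scn:hyp}
In the notation of \S\ref{scn:nd}, let $X=(f=0)\subset U$ be a reduced hypersurface, where $f=\sum_{u\in A}c_ux^u$ is non-degenerate at the singular point $o$. Put $e=\dim S$, so that $N+e=n+1$. We shrink $U$ around $o$ whenever necessary.

Let $\gamma=(x,c)\colon U\to B$, and define
$$\Phi_f(M)=\gamma^*\Phi(\nu_*M)\tw{-1},\qquad P_\tau=\Phi_f(\cI_\tau),\qquad C^p=\Phi_f(T^p).$$
By \eqref{eq:linear} for the function $yf$ on $U\times\A^1$, we have $\Phi_f(q_!\Q)\simeq\Q_X$.

If $\tau$ is horizontal, then $P_\tau\tw1$ is the constant sheaf on $x^{-1}(R_\tau)$. This is a smooth variety of dimension $d_\tau+e$ containing $o$. If $\tau$ is not horizontal, \eqref{eq:perp} gives
\begin{equation}\label{eq:H}
\Phi_f(\rho_{\tau*}\Q)\simeq\pi_*\Q_{H_\tau}.
\end{equation}
Here $\pi\colon H_\tau\to U$ is the zero locus in $Y_\tau\times_{\A^N}U$ of the section $\sum_{(u,1)\in\tau}c_ux^uy$ of $E_\tau^\vee$.

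Each orbit of $Y_\tau$ over $0\in\A^N$ maps smoothly onto the orbit of a compact face of the Newton polyhedron. On the product of the latter orbit with $S$, the section is given by an initial form $f_w$. By non-degeneracy, the section thus has nonzero differential at each of its zeros over $o$. Since $\pi$ is proper, we may assume that $H_\tau$ is smooth of dimension $d_\tau+e-2$, or empty.

\begin{proposition}\label{prop:tower}
The $C^p$ are the terms of a tower for $\Q_X$. The realization of $C^p$ is concentrated in perverse degree $n-p$, where it is $\gr^W_{n-p}\Q_X^H[n]$.
\end{proposition}

\begin{proof}
We have just seen that the $P_\tau$ are Chow motives, which gives the first assertion. We claim that the Betti realization of $P_\tau[d_\tau+e-2]$ is perverse.

The pullback of $\IC_{R_\tau}[e]$ to $R\times_{\A^N}U$ is perverse. By \eqref{eq:kernel}, its tensor product with $(yf)^*\cK$ lies in perverse degrees $\ge0$, because restriction to the zero locus of one function has perverse amplitude $[-1,0]$. The projection to $U$ is affine. By Artin vanishing, $P_\tau[d_\tau+e-2]$ lies in perverse degrees $\ge0$.

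It is enough to see that it is self-dual, which is clear for horizontal $\tau$. In general $\rho_{\tau*}\Q[d_\tau]$ is self-dual, so it contains $\IC_{R_\sigma}[k]$ and $\IC_{R_\sigma}[-k]$ equally often. By induction on $\tau$, the complement of $P_\tau[d_\tau+e-2]$ in the self-dual complex $\pi_*\Q_{H_\tau}[d_\tau+e-2]$ is self-dual. All these complexes are semisimple, so the claim follows by cancellation.

Thus $P_\tau\tw a$ is concentrated in perverse degree $d_\tau+2a+e-2$. By \eqref{eq:minimal}, the differentials induce zero on perverse cohomology, and \eqref{eq:ss} applies.
\end{proof}

\begin{lemma}\label{lem:small}
If $p\ge1$ and $p>n+1-2\ta_o(f)$, then every non-horizontal face occurring in $T^p$ is $e$-small.
\end{lemma}

\begin{proof}
Let $\cI_\tau\tw a$ be a summand of $T^p$, and take $w$ from Proposition \ref{prop:faces}. Lemma \ref{lem:newton} gives $\sum_{i\in I(\tau)}w_i\ge\ta_o(f)-a$. Therefore
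\[d_\tau+e=n+2-p-2a<1+2\big(\ta_o(f)-a\big)\le1+2\sum_{i\in I(\tau)}w_i.\qedhere\]
\end{proof}

Proposition \ref{prop:curves} concerns general coefficients. The next result transfers it to $f$.

\begin{proposition}\label{prop:vanish}
If $\tau$ is $e$-small and the realization of $P_\tau$ vanishes near $o$, then $P_\tau$ vanishes near $o$.
\end{proposition}

\begin{proof}
Let $Z$ be the support of $G_\tau$. By Proposition \ref{prop:curves}, $\dim Z\le\dim V-e$. Moreover there is an open $Z^\circ\subset Z$, with $\dim(Z\setminus Z^\circ)<\dim V-e$, on which $G_\tau$ is a summand of a sum of twisted motives of smooth projective families of dimension $\le1$.

The map $U\times V\to B$, $(z,v)\mapsto(x(z),c(z)+v)$, is smooth of relative dimension $e$. So for general $v$, the preimage of $Z$ in $U\times\{v\}$ is finite and maps to $Z^\circ$. Choose an open neighborhood $\Lambda$ of $0$ in a general line of $V$ through $0$, such that this holds for all $v\in\Lambda\setminus\{0\}$.

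Let $\mathcal P$ be the pullback of $G_\tau\tw{-1}$ to $U\times\Lambda$. It restricts to $P_\tau$ on $U\times\{0\}$. Away from $U\times\{0\}$, it is supported on a subset $\Delta$ that is quasi-finite over $\Lambda$. As in \eqref{eq:H}, $\mathcal P$ is a summand of $\pi_*\Q_{\mathcal H}$, for a deformation $\mathcal H$ of $H_\tau$. After shrinking around $(o,0)$, the variety $\mathcal H$ is smooth over $\Lambda$.

It follows that the Betti nearby cycles of $\mathcal P$ along $U\times\{0\}$ agree with the realization of $P_\tau$, so they vanish at $o$. Their stalk at $o$ is the direct sum of the stalks of $\mathcal P$ at the points of $\Delta$ close to $(o,0)$ over a small $v\ne0$. Hence $\mathcal P$ has zero cohomology at the generic point of every component of $\overline\Delta$ through $(o,0)$. It is of curve type there, so it is zero there. After shrinking again, $\mathcal P$ is supported on $U\times\{0\}$.

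Let $i$ be the inclusion of this divisor. The support condition gives $i^!\mathcal P\simeq i^*\mathcal P$. On the other hand, the natural map $i^*(-)\tw1\to i^!(-)$ is an isomorphism on $\pi_*\Q_{\mathcal H}$, by purity, and hence on $\mathcal P$. So $P_\tau\simeq P_\tau\tw k$ for all $k$. By \eqref{eq:hom}, $\Hom(P_\tau,P_\tau\tw k)=0$ for $k\gg0$. Thus $P_\tau=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weights} for hypersurfaces]
The statement is \'etale local, and holds at smooth points because $n\ge2m+2$. So we may work in the setting above, with $\ta_o(f)>m+1$.

Let $p\ge n-2m-1$. Then $p\ge1$ and $p>n+1-2\ta_o(f)$. By Lemma \ref{lem:hodge} and Proposition \ref{prop:tower}, $C^p$ has zero realization. In particular no horizontal face occurs in $T^p$. The other faces that occur are $e$-small by Lemma \ref{lem:small}, so $C^p=0$ near $o$ by Proposition \ref{prop:vanish}. Hence $\Q_X$ has weights $\ge-(n-2m-2)$ near $o$.
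\end{proof}

\subsection{The case of complete intersections}

\begin{proof}[Proof of Theorem \ref{thm:weights}]
We may assume that $X\subset U$ is defined by $r$ equations, non-degenerate at $o$. The hypersurface $X'$ in \eqref{eq:cayley} has dimension $n'=n+2r-2$. By \S\ref{scn:minexp} it is $m'$-rational for $m'=m+r-1$. Note that $n'-2m'=n-2m$.

By Lemma \ref{lem:cayley} and \S\ref{scn:hyp}, $\Q_{X'}$ has weights $\ge-(n-2m-2)$ near $\{o\}\times\PP^{r-1}$, hence everywhere after shrinking $U$. The same bound holds for $g_*\Q_{X'}$, where $g\colon X'\to U$ is the projection. Now $g$ is a $\PP^{r-2}$-bundle over $U\setminus X$ and a $\PP^{r-1}$-bundle over $X$. The powers of the hyperplane class therefore give a triangle
$$\bigoplus_{k=0}^{r-2}\Q_U\tw k\to g_*\Q_{X'}\to\Q_X\tw{r-1}\xrightarrow{+1}.$$
The first term has weight $0$, so the bound passes to $\Q_X$.
\end{proof}

\subsection{From $KH$-theory to $K$-theory}
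Theorem \ref{thm:weights} and \eqref{eq:KH} give the vanishing of $KH_{-i}(X)_\Q$ in Theorem \ref{thm:K}. The vanishing of $K_{-i}(X)_\Q$ then follows from the next lemma. For isolated singularities the lemma is contained in \cite{Sh}, and a stronger statement is announced in \cite{BPS}. We include a proof along the lines of \cite{CHW} and \cite{Sh}.

\begin{lemma}
If $X$ is an $m$-rational local complete intersection, then $K_{-i}(X)\to KH_{-i}(X)$ is injective for $i\ge n-2m-1$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.6]{CHW}, the fiber of $K\to KH$ is the cone of the map from cyclic homology over $\Q$ to its cdh-sheafification. This cone is homologically bounded below. By the SBI sequence, it suffices to show that the corresponding cone for Hochschild homology has no homology in degrees $\le-(n-2m-1)$.

Let $\mathcal C^p$ be the cone of $L\Omega^p_{X/\C}\to\DB^p_X$. By the Hodge decomposition, the Hochschild cone is a direct sum of finite extensions of the complexes $\Omega^b_{\C/\Q}\otimes R\Gamma(X,\mathcal C^p)[p+b]$, with $b\ge0$. So it is enough to show that if $\mathcal H^j\mathcal C^p$ is nonzero, with support of dimension $s$, then $s+j-p\le n-2m-2$.

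For $j\le0$ this holds because $s\le\dim X_{\rm sing}$. For $j>0$ we have $\mathcal H^j\mathcal C^p=\mathcal H^j\DB^p_X$, so $p\ge m+1$. Let $Y$ be a general linear section of $X$ of codimension $s$. It is $m$-Du Bois, and $\DB^p_X|_Y$ is locally an iterated extension of complexes $\DB_Y^{k}$ \cite{SVV}. Hence $\mathcal H^j\DB^k_Y\ne0$ for some $k$. This forces $k\ge m+1$, and $j+k\le n-s$ by Steenbrink vanishing. Therefore $s+j-p\le n-2m-2$.
\end{proof}

\section{Further results and examples}

\subsection{Isolated singularities}
Let $X$ be as in Theorem \ref{thm:isolated}, with $n\ge2$. We use \S\ref{scn:hyp} at each singular point $o$, now with $e=0$. Since the equation is convenient, $q$ is an isomorphism over $\A^N\setminus\{0\}$. So for $p\ge1$, each face in $T^p$ is zero or the cone over a compact face of the Newton polyhedron, and $C^p$ is a Chow motive supported at $o$.

The module $\cN_X$ is a sum of mixed Hodge structures $\cN_o$. Since $IH^j(X)$ has weights $\ge j$, the exact sequence $IH^{n-1}(X)\to\bigoplus_o\cN_o\to H^n(X)\to IH^n(X)$ gives
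\begin{equation}\label{eq:local}
W_sH^n(X,\Q)\simeq\bigoplus_oW_s\cN_o\quad\text{for }s\le n-2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:isolated}]
(i) By \eqref{eq:local} and Proposition \ref{prop:tower}, $C^p$ has zero cohomology for $p\ge i$. Let $\tau$ occur in $T^p$. It is not horizontal, and $P_\tau$ has zero cohomology.

Suppose $d_\tau\ge4$. Then $H_\tau$ has a nonzero holomorphic form of top degree, since such forms are counted by interior lattice points \cite{DK}. By Lemma \ref{lem:toric}, the summands of $h(H_\tau)$ other than $P_\tau$ are Tate motives or positive twists of effective motives. So the form lies in the cohomology of $P_\tau$, a contradiction.

Thus $\dim H_\tau\le1$, and $P_\tau=0$. It follows that $\Q_X$ has weights $>-i$, and we apply \eqref{eq:KH}.

(ii) Put $p=n-2m-2\ge2$. The terms $C^{p'}$ with $p'>p$ vanish by \S\ref{scn:hyp}. We claim that $C^p$ is a sum of copies of $\Q\tw{m+1}$. Its cohomology is concentrated in degree $2m+2$, so it suffices to show that each $P_\tau$ occurring in it is a sum of Tate motives.

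This is clear for $\tau=0$. Any other $\tau$ is $0$-small by Lemma \ref{lem:small}, because $\ta_o(f)>m+\frac32$. The family $\mathcal H\to\Lambda$ in the proof of Proposition \ref{prop:vanish} is now smooth and projective. The geometric generic fiber of $\mathcal P$ is of curve type and has no odd cohomology, so it is a sum of Tate motives. Specializing the cycles that give this isomorphism proves the claim.

The tower provides a map $C^p[-p]\to\Q_X$ on an \'etale neighborhood of $o$. It is determined by a map to the $!$-restriction of $\Q_X$ to $o$, so it is defined on $X$. Summing over the singular points, we get a map
$$\bigoplus_o\Q_o\tw{m+1}^{\oplus b_o}[-p]\to\Q_X,\qquad b_o=\dim W_{2m+2}\cN_o,$$
whose cone has weights $>-p$. By \eqref{eq:KH}, it induces a surjection $\bigoplus_o\Q^{b_o}\to KH_{-p}(X)_\Q$. By \eqref{eq:local}, its composition with the realization is an isomorphism onto $W_{2m+2}H^n(X,\Q)=\gr^W_{2m+2}H^n(X,\Q)$. This proves the formula for $KH_{-p}$. Finally $K_{-p}(X)\simeq KH_{-p}(X)$, since isolated $m$-Du Bois hypersurface singularities are $K_{-n+2m+2}$-regular \cite[Theorem C]{Sh}.
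\end{proof}

\begin{example}[{\bf Sharpness}]\label{ex:sharp}
Let $2m+4\le n$, put $d=n-2m-1\ge3$, and let $X$ be a neighborhood of the origin in the hypersurface
$$x_1\cdots x_d+x_1^{d+1}+\dots+x_d^{d+1}+z_1^2+\dots+z_{2m+2}^2=0.$$
The equation is convenient. It is non-degenerate, as the exponents on each compact face are linearly independent. Its minimal exponent is $m+2$.

For an isolated hypersurface singularity, $\dim\gr^W_{n-p}\cN_o$ is the number of Jordan blocks of size $p$ and eigenvalue $1$ of the Milnor monodromy. The part of the equation in the $x_i$ has exactly one such block of size $d-1$, coming from the vertex $(1,\dots,1)$ \cite{MT}. Adding an even number of squares does not change the monodromy. Theorem \ref{thm:isolated}(ii) then gives
$$K_{-n+2m+2}(X)_\Q\simeq\Q,$$
so the range in Theorem \ref{thm:K} cannot be extended.
\end{example}

\end{document}
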